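\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\DeclareMathOperator{\diam}{diam}

\title[A short proof for quadratic matching in planar domains]{A short proof of the asymptotics for quadratic random matching in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrosio, Goldman and Trevisan determined the leading term of the expected quadratic matching cost for independent points with a positive H\"older density on a bounded Lipschitz domain of the plane. We give a short and self-contained proof of their theorem, which only needs the density to be measurable and bounded away from zero and infinity. Both bounds reduce to one elementary integral involving the kernel $(|z|^2+r^2)^{-1}$. The argument treats one and two samples together. It uses neither the previously known case of the square nor heat kernel estimates, Whitney decompositions or boundary transport costs.
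\end{abstract}

\maketitle

\section{Introduction}

The random assignment problem asks for the cheapest way of pairing two independent samples of $n$ points. When a pair costs its squared Euclidean distance, the minimal cost is $n$ times the squared Wasserstein distance $W_2^2$ between the two empirical measures. In this form the question also makes sense for samples of different sizes, and for one sample compared with its own law.

In the plane all scales between $n^{-1/2}$ and $1$ contribute. Ajtai, Koml\'os and Tusn\'ady \cite{AKT} found that for uniform points on the unit square this makes the expectation of $W_2^2$ of order $(\log n)/n$. Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS} predicted the constant by replacing the Monge--Amp\`ere equation with a Poisson equation. Their prediction was proved by Ambrosio, Stra and Trevisan \cite{AST}, with later simplifications and refinements in \cite{AG,GHO}. Benedetto and Caglioti \cite{BC} conjectured that for a non-uniform law on a domain $\Omega$ the constant is just multiplied by the area $|\Omega|$, and they proved the upper bound for Lipschitz densities on the square. Ambrosio, Goldman and Trevisan \cite{AGT} established the conjecture for H\"older densities on Lipschitz domains. More recently, Xu \cite{Xu} obtained the next term of the expansion under smoothness assumptions on the density and the boundary, and other powers of the distance were treated on the torus in \cite{AGGT}.

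The proof in \cite{AGT} is, to our knowledge, the only one available in that generality. It starts from the results of \cite{AST,AG} on the square and extends them to a transport cost with a reservoir at the boundary. It then moves them to the cubes of a Whitney decomposition by almost isometric maps, and glues the cubes by sub- and superadditivity. The purpose of this note is to show that one can instead work directly on $\Omega$, with none of these steps.

\subsection*{Main results}
Throughout the paper, $\Omega\subset\R^2$ is a bounded connected open set with Lipschitz boundary, and $\rho$ is a Borel probability density on $\Omega$ such that
\begin{equation}\label{eq:hyp}
0<\inf_\Omega\rho\le\sup_\Omega\rho<\infty .
\end{equation}
The points $X_1,Y_1,X_2,Y_2,\dots$ are independent with law $\rho$, and
\[
\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad \lambda_m=\frac1m\sum_{j=1}^m\delta_{Y_j}.
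\]

\begin{theorem}\label{thm:one}
Under these assumptions,
\[
\lim_{n\to\infty}\frac n{\log n}\,\EE\big[W_2^2(\mu_n,\rho)\big]=\frac{|\Omega|}{4\pi}.
\]
\end{theorem}

\begin{theorem}\label{thm:two}
Under the same assumptions, if $n,m\to\infty$ and $m/n\to q\in[1,\infty]$, then
\[
\frac n{\log n}\,\EE\big[W_2^2(\mu_n,\lambda_m)\big]\longrightarrow\frac{|\Omega|}{4\pi}\Big(1+\frac1q\Big).
\]
\end{theorem}

For H\"older continuous $\rho$ these are Theorems 1.1 and 1.2 of \cite{AGT}. Less regular densities are among the open questions listed there, and we have not found the measurable case in the literature.

\subsection*{Idea of the proof}
Fix a length $r$ slightly larger than $\sqrt{(\log n)/n}$. The constant in both bounds comes from the asymptotics
\[
\int_\Omega\int_\Omega\frac{\rho(x)}{\rho(y)}\,\frac{dx\,dy}{4\pi^2(|x-y|^2+r^2)}=(|\Omega|+o(1))\,\frac{\log(1/r)}{2\pi},
\]
which holds because the integral concentrates near the diagonal, where the density cancels.

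For the upper bound we replace each sample by its histogram at scale $r$. Histograms are close to $\rho$ with high probability, so their distance is controlled by a weighted $H^{-1}$ norm with constant close to $1$. We estimate this norm by duality. A test function is extended across $\partial\Omega$ and bounded by the Riesz potential of its gradient, and the Cauchy--Schwarz inequality then produces the integral above. Giving a small weight to the exterior of $\Omega$ removes the norm of the extension operator from the leading term. This takes the place of any analysis near the boundary.

For the lower bound we test an optimal coupling against the regularized logarithmic potential of $(\mu_n-\lambda_m)/\rho$. This function is explicit, and it is smooth on the whole plane however rough $\rho$ and $\partial\Omega$ are. It satisfies no boundary condition, and none is needed.

Several ingredients are borrowed. The general scheme is that of \cite{AST}: regularize, bound the cost from above along a linear interpolation, and bound it from below with a potential. The weighted linearization is the one proposed in \cite{BC}. The use of an event on which the potential has a small Hessian comes from \cite{AG}. Expanding a potential along an optimal coupling appears in \cite{GHO}, and the functional on the left of \eqref{eq:taylor} below also appears in \cite{Xu}. Lemma~\ref{lem:transport} is a known comparison, see \cite{Peyre}, and Step~2 of Section~\ref{sec:upper} is one level of the partition argument that goes back to Dudley \cite{Dudley}. What we add is the replacement of the Green function of $\Omega$ by an explicit kernel in both bounds, and the observation that a single partition step suffices below the scale $r$. Only textbook facts, recalled in Section~\ref{sec:prelim}, are used without proof.

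\subsection*{Further questions}
Our lower bound uses neither the connectedness of $\Omega$ nor the regularity of its boundary, while the upper bound uses them only through \eqref{eq:density} and \eqref{eq:extension}. It would be interesting to know which cusps, and which rates of vanishing of $\rho$, leave the limit unchanged. We do not address this here, nor the extension to Riemannian surfaces given in \cite{AGT}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the notation and two short lemmas. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, independently of each other. Section~\ref{sec:end} combines them.

\section{Notation and preliminary results}\label{sec:prelim}

We identify densities with measures, extend $\rho$ by zero outside $\Omega$, and write $\chi_E$ for the indicator function of $E$. We abbreviate
\[
W^2(\mu,\lambda)=W_2^2(\mu,\lambda)=\min_\gamma\int|x-y|^2\,d\gamma(x,y),
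\]
where $\gamma$ ranges over the couplings of $\mu$ and $\lambda$. An open ball $B\supset\overline\Omega$ is fixed once and for all.

To treat the two theorems together we allow $m=\infty$, with $\lambda_\infty=\rho$ and $1/\infty=0$. Until Section~\ref{sec:end} we assume that $n$ is large and $n\le m\le\infty$, and we set
\begin{equation}\label{eq:scales}
s=\frac1n+\frac1m,\qquad r^2=\frac{(\log n)^{6/5}}n,\qquad L=\frac{\log(1/r)}{2\pi}=(1+o(1))\frac{\log n}{4\pi}.
\end{equation}
A parameter $\eps\in(0,1/2)$ will be sent to zero after $n\to\infty$. The constants $C$, and those implicit in $\les$ and $O(\cdot)$, depend only on $\Omega$ and $\rho$; those in $\les_\eps$ may also depend on $\eps$. The symbol $o(1)$ denotes a quantity that tends to zero as $n\to\infty$ for fixed $\eps$, uniformly in $m$.

Bernstein's inequality \cite[Chapter 2]{BLM} implies that finitely many independent centered variables with $|Z_i|\le M$ and $\sum_i\EE[Z_i^2]\le M$ satisfy $\PP(|\sum_iZ_i|>\eps)\le2\exp(-\eps^2/(3M))$. Since $nr^2/\log n\to\infty$, for such variables
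\begin{equation}\label{eq:bernstein}
M\les\frac1{nr^2}\quad\Longrightarrow\quad\PP\Big(\Big|\sum_iZ_i\Big|>\eps\Big)\les_\eps n^{-10}.
\end{equation}

\subsection{Negative Sobolev norms}
We use two standard properties of bounded connected Lipschitz domains. The first follows from the interior cone condition:
\begin{equation}\label{eq:density}
|\Omega\cap B(x,t)|\ges t^2\qquad\text{for $x\in\Omega$ and $0<t\le1$.}
\end{equation}
The second combines the Poincar\'e--Wirtinger inequality with the Sobolev extension theorem \cite[Chapter 13]{Leoni}. Let $V$ be the space of $u\in H^1(\Omega)$ with $\int u\rho=0$. Then $V$ is a Hilbert space for the norm $\|u\|_V^2=\int|\nabla u|^2\rho$, and every $u\in V$ has an extension $U\in H_0^1(B)$ with
\begin{equation}\label{eq:extension}
\|\nabla U\|_{L^2(B)}\les\|u\|_V .
\end{equation}

For $f\in L^2(\Omega)$ with $\int_\Omega f=0$, define
\[
\|f\|_*=\sup\Big\{\int_\Omega fu\ :\ u\in V,\ \|u\|_V\le1\Big\}.
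\]
By the Riesz representation theorem there is $v_f\in V$, depending linearly on $f$, such that
\begin{equation}\label{eq:riesz}
\|v_f\|_V=\|f\|_*,\qquad\int_\Omega\rho\,\nabla v_f\cdot\nabla u=\int_\Omega fu\quad\text{for all $u\in H^1(\Omega)$.}
\end{equation}
In particular $\|\cdot\|_*$ comes from a scalar product.

\subsection{Optimal transport}
We recall the Benamou--Brenier inequality \cite[Theorem 8.3.1]{AGS}. If $(f_t)_{t\in[0,1]}$ is a weakly continuous curve of probability measures supported in $B$, and $\partial_tf_t+\nabla\cdot(b_tf_t)=0$ holds in the sense of distributions on $(0,1)\times\R^2$, then $W^2(f_0,f_1)\le\int_0^1\int|b_t|^2\,df_t\,dt$.

\begin{lemma}\label{lem:transport}
If $f_0,f_1$ are bounded probability densities on $\Omega$ and $f_0,f_1\ge(1-\eps)\rho$, then
\[
W^2(f_0,f_1)\le(1-\eps)^{-1}\|f_1-f_0\|_*^2 .
\]
\end{lemma}

\begin{proof}
Let $v=v_{f_1-f_0}$. Set $f_t=(1-t)f_0+tf_1$ and $b_t=\rho\nabla v/f_t$ on $\Omega$, both extended by zero. Applying \eqref{eq:riesz} to restrictions of functions in $C_c^\infty(\R^2)$ gives the continuity equation. Since $f_t\ge(1-\eps)\rho$, we have $\int|b_t|^2f_t\le(1-\eps)^{-1}\|v\|_V^2$.
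\end{proof}

\subsection{A regularized kernel}
Let
\[
k_r(z)=\frac1{2\pi\sqrt{|z|^2+r^2}},\qquad k_0(z)=\frac1{2\pi|z|}.
\]
In polar coordinates,
\begin{equation}\label{eq:remainder}
\|k_0-k_r\|_{L^1(\R^2)}=\int_0^\infty\Big(1-\frac t{\sqrt{t^2+r^2}}\Big)dt=r .
\end{equation}
Every $U\in H^1_0(B)$, extended by zero, is the convolution of $\nabla U$ with $z/(2\pi|z|^2)$, see \cite[Lemma 7.14]{GT}. Hence
\begin{equation}\label{eq:potential}
|U|\le k_0*|\nabla U|\qquad\text{almost everywhere.}
\end{equation}

\begin{lemma}\label{lem:kernel}
For fixed bounded Borel functions $f,g$ on $\R^2$ with bounded support,
\[
\iint f(x)g(y)\,k_r(x-y)^2\,dx\,dy=\Big(\int fg+o(1)\Big)L .
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\int Fk_r^2$, where $F(z)=\int f(x)g(x+z)\,dx$. The function $F$ has bounded support, and it is continuous because translations are continuous in $L^2$. For fixed $\delta>0$,
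\[
\int_{|z|<\delta}k_r^2=\frac1{4\pi}\log\Big(1+\frac{\delta^2}{r^2}\Big)=(1+o(1))L,\qquad
\int_{|z|\ge\delta}|F|k_r^2\le\frac{\|F\|_{L^1}}{4\pi^2\delta^2}.
\]
Thus $\limsup_n|L^{-1}\int Fk_r^2-F(0)|\le\sup_{|z|<\delta}|F(z)-F(0)|$, and we let $\delta\to0$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
We have $\EE[W^2(\mu_n,\lambda_m)]\le(1+C\eps)(|\Omega|+o(1))\,sL$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Histograms).}
Choose a maximal subset of $\Omega$ whose points are at mutual distance at least $r$. Assign each point of $\Omega$ to a nearest point of this finite set, breaking ties by a fixed order. This partitions $\Omega$ into Borel cells, and the cell $Q$ of a point $z$ satisfies $\Omega\cap B(z,r/2)\subset Q\subset B(z,r)$. By \eqref{eq:hyp} and \eqref{eq:density},
\begin{equation}\label{eq:cells}
\diam Q\le2r,\qquad\rho(Q)\ges r^2,\qquad\#\{\text{cells}\}\les r^{-2}\le n .
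\end{equation}
Write $\rho_E=\rho\chi_E/\rho(E)$ whenever $\rho(E)>0$. The histogram of a probability measure $\nu$ on $\Omega$ is the density
\[
\bar\nu=\sum_Q\nu(Q)\rho_Q .
\]
Note that $\bar\rho=\rho$.

\smallskip
\emph{Step 2 (Local term).}
We claim that for $\nu\in\{\mu_n,\lambda_m\}$,
\begin{equation}\label{eq:local}
\EE\big[W^2(\nu,\bar\nu)\big]\les\frac{(\log n)^{4/5}}n=:\ell^2 .
\end{equation}
This is trivial for $\nu=\rho$, so let $\nu$ be the empirical measure of at least $n$ points. Cut each cell along a square grid of mesh $\ell\le r$ and discard the null pieces, which almost surely contain no sample point. By \eqref{eq:cells} we are left with $N\les r^{-2}(r/\ell)^2=\ell^{-2}$ pieces $P$.

Let $\nu'=\sum_P\nu(P)\rho_P$. Moving mass inside each piece gives $W^2(\nu,\nu')\le2\ell^2$. The densities $\nu'$ and $\bar\nu$ give the same mass to each cell. We may therefore leave $\min(\nu',\bar\nu)$ in place and move the rest inside the cells, which yields
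\[
W^2(\nu',\bar\nu)\le2r^2\|\nu'-\bar\nu\|_{L^1}\le2r^2\big(\|\nu'-\rho\|_{L^1}+\|\bar\nu-\rho\|_{L^1}\big)\le4r^2\sum_P|\nu(P)-\rho(P)| .
\]
Since $\nu(P)$ has mean $\rho(P)$ and variance at most $\rho(P)/n$, the last sum has expectation at most
\[
\sum_P\sqrt{\rho(P)/n}\le\sqrt{N/n}\les(\log n)^{-2/5}.
\]
As $r^2(\log n)^{-2/5}=\ell^2$, the triangle inequality gives \eqref{eq:local}.

\smallskip
\emph{Step 3 (Energy estimate).}
We claim that
\begin{equation}\label{eq:energy}
S:=\sum_Q\rho(Q)\|\rho_Q-\rho\|_*^2\le(1+C\eps)(|\Omega|+o(1))L .
\end{equation}
Define a weight $w$ on $B$ by $w=\rho$ on $\Omega$ and $w=\eps$ on $B\setminus\Omega$, and put
\[
a(x)=\Big(\int_B\frac{k_r(x-y)^2}{w(y)}\,dy\Big)^{1/2}.
\]
Lemma~\ref{lem:kernel} with $f=\rho$ and $g=\chi_B/w$ gives $\int a^2\rho=(|\Omega|+o(1))L$.

Let $u\in V$ with $\|u\|_V\le1$, and let $U$ be its extension from \eqref{eq:extension}. Then $\int_B|\nabla U|^2w\le1+C\eps$. By \eqref{eq:potential} and the Cauchy--Schwarz inequality, almost everywhere in $\Omega$,
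\[
|u|\le k_r*|\nabla U|+h\le(1+C\eps)^{1/2}a+h,\qquad\text{where }h=(k_0-k_r)*|\nabla U| .
\]
Young's convolution inequality and \eqref{eq:remainder} give $\|h\|_{L^2}\les r$. On the other hand $\|\rho_Q\|_{L^2}^2\le\sup\rho_Q\les r^{-2}$ by \eqref{eq:cells}, so $\int h\rho_Q\les1$. Using $\int u\rho=0$ and Jensen's inequality, we obtain
\[
\int(\rho_Q-\rho)u=\int u\rho_Q\le(1+C\eps)^{1/2}\Big(\int a^2\rho_Q\Big)^{1/2}+C .
\]
The right-hand side does not depend on $u$, so it bounds $\|\rho_Q-\rho\|_*$. Since $\sum_Q\rho(Q)\rho_Q=\rho$, Minkowski's inequality with the weights $\rho(Q)$ yields
\[
S^{1/2}\le(1+C\eps)^{1/2}\Big(\int a^2\rho\Big)^{1/2}+C .
\]
This proves \eqref{eq:energy}, because $L\to\infty$.

\smallskip
\emph{Step 4 (Global term and conclusion).}
For $x\in Q$ let $\xi(x)=\rho_Q-\rho$. Then $\EE[\xi(X_1)]=0$ and $\EE[\|\xi(X_1)\|_*^2]=S$. Moreover,
\[
\bar\mu_n-\bar\lambda_m=\frac1n\sum_{i=1}^n\xi(X_i)-\frac1m\sum_{j=1}^m\xi(Y_j),
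\]
the last sum being absent if $m=\infty$. Since $\|\cdot\|_*$ comes from a scalar product, independence gives
\[
\EE\big[\|\bar\mu_n-\bar\lambda_m\|_*^2\big]=sS .
\]

Let $A$ be the event that $\bar\mu_n\ge(1-\eps)\rho$ and $\bar\lambda_m\ge(1-\eps)\rho$. For each cell, $\mu_n(Q)/\rho(Q)-1$ is the sum of the centered variables $Z_i=(\chi_Q(X_i)/\rho(Q)-1)/n$. These satisfy the hypotheses of \eqref{eq:bernstein} with $M=1/(n\rho(Q))$. The same holds for $\lambda_m$, because $m\ge n$. A union bound over the cells gives $\PP(A^c)\les_\eps n^{-9}$.

By Lemma~\ref{lem:transport} on $A$, and then \eqref{eq:energy},
\[
\EE\big[W^2(\bar\mu_n,\bar\lambda_m)\big]\le\frac{sS}{1-\eps}+(\diam\Omega)^2\,\PP(A^c)\le(1+C\eps)(|\Omega|+o(1))\,sL .
\]
Finally, the triangle inequalities for $W$ and in $L^2(\PP)$, together with \eqref{eq:local}, give
\[
\EE\big[W^2(\mu_n,\lambda_m)\big]^{1/2}\le\EE\big[W^2(\bar\mu_n,\bar\lambda_m)\big]^{1/2}+C\ell .
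\]
Since $\ell^2=o(1)\,sL$, the proposition follows.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
We have $(1+3\eps)\,\EE[W^2(\mu_n,\lambda_m)]\ge(|\Omega|-o(1))\,sL$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Dual potential).}
Let $G(z)=-\frac1{4\pi}\log(|z|^2+r^2)$. Direct differentiation shows that
\begin{equation}\label{eq:G}
G(0)=L,\quad\nabla G(0)=0,\quad|\nabla G|\le k_r,\quad|\nabla^2G|\les k_r^2,\quad|\nabla^3G|\les r^{-3}.
\end{equation}
Set $\sigma=\mu_n-\lambda_m$ and define a smooth random function on $\R^2$ by
\[
\varphi(y)=\int_\Omega K(x,y)\,d\sigma(x),\qquad K(x,y)=\frac{G(y-x)}{\rho(x)}.
\]
Let $H$ be the supremum over $B$ of the operator norm of $\nabla^2\varphi$. Since $B$ is convex, Taylor's formula gives, for $x,y\in\Omega$,
\[
2\varphi(x)-2\varphi(y)\le2\nabla\varphi(y)\cdot(x-y)+H|x-y|^2\le|\nabla\varphi(y)|^2+(1+H)|x-y|^2 .
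\]
Integrating against an optimal coupling of $\mu_n$ and $\lambda_m$, we find
\begin{equation}\label{eq:taylor}
2\int\varphi\,d\sigma-\int|\nabla\varphi|^2\,d\lambda_m\le(1+H)\,W^2(\mu_n,\lambda_m).
\end{equation}

\smallskip
\emph{Step 2 (Energy estimates).}
Write $\sigma$ as a combination of the independent centered measures $\delta_{X_i}-\rho$ and $\delta_{Y_j}-\rho$. In the expectation of $\int\varphi\,d\sigma=\iint K\,d\sigma\,d\sigma$ only the diagonal terms remain, so that
\begin{equation}\label{eq:linear}
\EE\Big[\int\varphi\,d\sigma\Big]=s\,\EE\big[K(X_1,X_1)-K(X_1,X_2)\big]=s\big(|\Omega|L+O(1)\big).
\end{equation}
Here we used $\EE[K(X_1,X_1)]=G(0)|\Omega|$. The term $\EE[K(X_1,X_2)]$ is bounded because $|G(z)|\les1+|\log|z||$ for $|z|\le\diam\Omega$.

Next we show that
\begin{equation}\label{eq:quadratic}
\EE\Big[\int|\nabla\varphi|^2\,d\lambda_m\Big]\le s\int_\Omega\int_\Omega\frac{\rho(y)}{\rho(x)}\,k_r(x-y)^2\,dx\,dy+\frac C{m^2}=(|\Omega|+o(1))\,sL .
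\end{equation}
The equality follows from Lemma~\ref{lem:kernel}. For the inequality, fix $y\in\Omega$ and note that the random vector $\eta(X_1)=\nabla G(y-X_1)/\rho(X_1)$ satisfies
\[
\big|\EE[\eta(X_1)]\big|\le\int_\Omega k_0(x-y)\,dx\les1,\qquad
\EE\big[|\eta(X_1)|^2\big]\le J(y):=\int_\Omega\frac{k_r(x-y)^2}{\rho(x)}\,dx .
\]
If $m=\infty$, then $\nabla\varphi(y)$ is centered, with variance at most $J(y)/n$. If $m<\infty$, the left-hand side of \eqref{eq:quadratic} equals $\EE[|\nabla\varphi(Y_1)|^2]$ by symmetry. Conditionally on $Y_1=y$, and since $\nabla G(0)=0$,
\[
\nabla\varphi(y)=\frac1n\sum_{i=1}^n\eta(X_i)-\frac1m\sum_{j=2}^m\eta(Y_j).
\]
This vector has mean $\EE[\eta(X_1)]/m=O(1/m)$ and variance at most $sJ(y)$. In both cases, integrating against $\rho(y)\,dy$ gives \eqref{eq:quadratic}.

\smallskip
\emph{Step 3 (Hessian bound).}
Fix $y\in B$. Each entry of $\nabla^2\varphi(y)$ is a sum of independent centered variables, one for each sample point. By \eqref{eq:G} these variables are bounded by $C/(nr^2)$, and their variances add up to at most
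\[
Cs\int_{\R^2}k_r^4\les\frac1{nr^2}.
\]
By \eqref{eq:bernstein}, the entry exceeds $\eps$ in absolute value with probability $\les_\eps n^{-10}$.

Take an $n^{-2}$-net of $B$ with $O(n^4)$ points. By \eqref{eq:G}, $\nabla^2\varphi$ has Lipschitz constant at most $Cr^{-3}\le Cn^{3/2}$. If all entries are at most $\eps$ in absolute value on the net, then $H\le2\eps+Cn^{-1/2}\le3\eps$ for large $n$. A union bound therefore gives
\[
\PP(H>3\eps)\les_\eps n^{-6}.
\]

\smallskip
\emph{Step 4 (Conclusion).}
We always have $H\les r^{-2}\le n$ and $W(\mu_n,\lambda_m)\le\diam\Omega$. By Step~3,
\[
\EE\big[\chi_{\{H>3\eps\}}\,H\,W^2(\mu_n,\lambda_m)\big]\les_\eps n^{-5}=o(1)\,sL .
\]
Taking expectations in \eqref{eq:taylor} and inserting \eqref{eq:linear} and \eqref{eq:quadratic}, we arrive at
\[
\big(2|\Omega|-|\Omega|-o(1)\big)\,sL\le(1+3\eps)\,\EE\big[W^2(\mu_n,\lambda_m)\big].\qedhere
\]
\end{proof}

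\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:two}}\label{sec:end}

In Propositions~\ref{prop:upper} and~\ref{prop:lower} we let $n\to\infty$ and then $\eps\to0$. In view of \eqref{eq:scales}, this shows that
\begin{equation}\label{eq:final}
\lim_{n\to\infty}\ \sup_{n\le m\le\infty}\left|\frac{\EE[W_2^2(\mu_n,\lambda_m)]}{(1/n+1/m)\log n}-\frac{|\Omega|}{4\pi}\right|=0 .
\end{equation}
The case $m=\infty$ is Theorem~\ref{thm:one}, and the case $n\le m<\infty$ gives Theorem~\ref{thm:two} along pairs with $m\ge n$. Pairs with $m<n$ can occur infinitely often only if $q=1$. For them we apply \eqref{eq:final} with the two samples exchanged and use $\log m/\log n\to1$. \qed

\end{document}
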